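\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-existence of electroweak vortices]{Non-existence of periodic electroweak vortices\\ at the critical masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the self-dual equations of Ambj{\o}rn and Olesen for electroweak vortices on a flat torus. The necessary condition for existence found by Spruck and Yang is known to be sufficient unless the total mass of the first component is a multiple of $8\pi$. We prove that sufficiency fails at every such multiple, on every torus and for every Weinberg angle. The proof rests on an analysis of partial blow-up.
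\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the following system on a flat two-dimensional torus $T$:
\begin{equation}\label{ew}
\left\{\begin{aligned}
-\Delta u&=4g^2e^u+g^2e^w-4\pi\sum_{j=1}^N\delta_{p_j},\\
\Delta w&=2g^2e^u+\frac{g^2}{2\cos^2\theta}\,(e^w-\varphi_0^2).
\end{aligned}\right.
\end{equation}
The constants $g$, $\varphi_0$ are positive, $\theta\in(0,\pi/2)$ is the Weinberg angle, and the vortex points $p_j\in T$ need not be distinct. Solutions are understood to be smooth, except for the logarithmic singularities of $u$ at the $p_j$. System \eqref{ew} describes the periodic self-dual condensates of the Glashow--Salam--Weinberg theory discovered by Ambj{\o}rn and Olesen \cite{AO}. The functions $e^u$ and $e^w$ are the squared moduli of the $W$-field and of the Higgs field. We refer to \cite{Tar,Yang} for the background.

Integrating both equations, one finds that the total mass $\lambda=4g^2\int_Te^u$ is fixed by the data:
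\begin{equation}\label{lambda}
\lambda=\frac{4\pi N-g^2\varphi_0^2|T|}{\sin^2\theta},\qquad g^2\int_Te^w=4\pi N-\lambda .
\end{equation}
Hence a solution can exist only if $0<\lambda<4\pi N$, that is,
\begin{equation}\label{nec}
g^2\varphi_0^2<\frac{4\pi N}{|T|}<\frac{g^2\varphi_0^2}{\cos^2\theta}.
\end{equation}
Whether \eqref{nec} is also sufficient is the basic existence question for this model, and goes back to Spruck and Yang \cite{SY}. Under \eqref{nec}, a solution is known to exist for all positions of the vortex points in the following cases:
\begin{enumerate}
\item[a)] $\lambda<8\pi$, by Spruck and Yang \cite{SY}. In particular \eqref{nec} is sufficient for $N=1,2$.
\item[b)] $8\pi<\lambda<16\pi$, by Bartolucci and Tarantello \cite{BT}.
\item[c)] $\lambda\notin8\pi\N$, by Bartolucci and De Marchis \cite{BDM}. See also Chen and Lin \cite{CL2} for an approach by degree theory.
\end{enumerate}
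At the critical masses $\lambda=8\pi k$ the a priori bounds behind these results are lost, and to our knowledge the question has remained open there for every $k\ge1$. The closest non-existence result we know of is that of Lin and Wang \cite{LW} for the equation $\Delta u+e^u=8\pi\delta_0$ on rectangular tori. It corresponds formally to the endpoint $\lambda=4\pi N$, which is excluded by \eqref{nec} and where the Higgs field disappears.

Our approach comes from the work of D'Aprile, Pistoia and Ruiz \cite{DPR} on the $SU(3)$ Toda system. They construct solutions with \emph{partial blow-up}: one component concentrates, while the other solves an auxiliary problem in which the bubbles act as singular sources. The solution of that problem determines in turn where the bubbles can sit. They relate such solutions to the jumps of the Leray--Schauder degree, which has recently been computed in \cite{LLWYZ}. Here we use the same mechanism as an obstruction: \emph{the solution of the auxiliary problem prevents the mass of the concentrating component from being exactly quantized}.

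For \eqref{ew} the auxiliary problem is, after scaling,
\begin{equation}\label{aux}
\Delta w=\frac12\,\mu-\frac\kappa2\,(1-e^w)\quad\text{in }\R^2,\qquad \kappa=\frac1{\cos^2\theta},
\end{equation}
where the measure $\mu$ is the limit of the first component. If $\mu$ is a sum of Dirac masses of weight $8\pi$, this is the Abelian Higgs vortex equation \cite{JT}, and $e^w$ vanishes at the blow-up points.

Our main result answers the question in the negative at all the critical masses.

\begin{thm}\label{teo}
Let $T$ be a flat torus, $\theta\in(0,\pi/2)$ and $k\ge1$ an integer. There exists $N_0>2k$ such that for every $N\ge N_0$ there is a non-empty open set $\mathcal U_N\subset T^N$ with the following property: if $(p_1,\dots,p_N)\in\mathcal U_N$ and $\lambda=8\pi k$, then \eqref{ew} has no solution, although \eqref{nec} holds.

If $T$ is a square torus, one can take as $\mathcal U_N$ the set of all configurations contained in some open disc of radius $r_*$, where $r_*>0$ does not depend on $N$.
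\end{thm}

Together with c), this shows that for given $T$, $\theta$ and $\lambda>0$, system \eqref{ew} is solvable for all $N>\lambda/4\pi$ and all vortex points if and only if $\lambda\notin8\pi\N$. Since $\mathcal U_N$ is open, the obstruction is not due to symmetry or to multiple vortices.

On the other hand, suppose that the $p_j$ form a subgroup of $T$ of order $N$. Applying a) on the quotient torus gives a solution for every $\lambda\in(0,4\pi N)$. So at the critical masses solvability depends on the position of the vortices. Our $N_0$ is not explicit, and we do not decide what happens for $2k<N<N_0$.

Theorem \ref{teo} also forces partial blow-up, from both sides of the critical mass and for a whole open set of configurations.

\begin{cor}\label{cor}
Fix $g$ and $(p_1,\dots,p_N)\in\mathcal U_N$, and regard $\varphi_0$ as a function of $\lambda$ through \eqref{lambda}. Let $(u_n,w_n)$ be any solutions of \eqref{ew} with $\lambda_n\to8\pi k$; by {\rm c)}, such solutions exist both for $\lambda_n<8\pi k$ and for $\lambda_n>8\pi k$. Then there are points $\xi_1,\dots,\xi_k\in T$, not necessarily distinct, such that along a subsequence
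\[
4g^2e^{u_n}\rightharpoonup8\pi\sum_{i=1}^k\delta_{\xi_i},\qquad w_n\to w\ \text{ in }L^1(T),
\]
and
\[
\Delta w=4\pi\sum_{i=1}^k\delta_{\xi_i}+\frac{g^2}{2\cos^2\theta}(e^w-\varphi_0^2).
\]
\end{cor}

Let us describe the proof. For large $N$ the vortices create a steep potential, and we arrange that it has a single maximum point $q$. Let $\tau$ be the size of the non-concentrated part of $e^u$ near $q$. Far from $q$ the mass is a multiple of $8\pi$ up to an error much smaller than $\tau$. Near $q$ the mass lies in $(0,8\pi)$, at a distance of order at least $\tau$ from both endpoints.

The difficulty is that $\tau$ may be arbitrarily small, so the error must be linear in $\tau$. For a scalar Liouville equation with variable coefficient this is false in general, because of a logarithmic factor \cite{CL1}. Here it is true because the Higgs field vanishes at the bubbles. We prove it, uniformly in the number and position of the vortices, by a change of gauge. The estimate near $q$ comes from a sharp inequality for \eqref{aux}. That the sign of a mass defect can decide solvability at a critical parameter is an idea found in \cite{CCL,CL1}.

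Section 2 contains the study of \eqref{aux} and a more general form of Theorem \ref{teo}. In Section 3 we set up the argument by contradiction. Section 4 is devoted to the quantization of the mass. In Section 5 we estimate the mass defect near $q$ and conclude.

\section{Preliminaries. Statement of the main Theorem}

After a dilation we may assume $|T|=1$. Let $G$ be the function of mean zero with $-\Delta G=\delta_0-1$ on $T$, and let $\Gamma(y)=-\frac1{2\pi}\log|y|$. On a torus, $|y|$ stands for the distance from $y$ to $0$. We write $B_R(y)$ for open discs and $B_R=B_R(0)$. The letters $C$, $c$ denote positive constants which do not depend on the index $n$ of a sequence, nor on the radii $r$, $R$ unless these appear as subscripts.

We need two classical facts. Part (a) below is due to Brezis and Merle \cite{BM} for $\alpha=0$ and to Bartolucci and Tarantello \cite{BT} in general. Part (b) is due to Li \cite{Li}.

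\begin{prop}\label{known}
Let $\alpha\ge0$, and let $v_n$ solve $-\Delta v_n=|y|^{2\alpha}V_ne^{v_n}$ in $B_\rho$, where $c\le V_n\le C$, $|\nabla V_n|\le C$ and $\int_{B_\rho}|y|^{2\alpha}e^{v_n}\le C$. Along a subsequence the following holds.
\begin{enumerate}
\item[(a)] Either $v_n$ is locally bounded, or there is a finite and possibly empty set $S$ such that $v_n\to-\infty$ locally uniformly in $B_\rho\setminus S$. In the latter case $|y|^{2\alpha}V_ne^{v_n}$ converges to a sum of Dirac masses at the points of $S$, each of weight at least $4\pi$.
\item[(b)] Suppose that $\alpha=0$, $S=\{0\}$, and that $v_n$ has bounded oscillation on $\partial B_{\rho'}$ for some $\rho'<\rho$. Then there are $\xi_n\to0$ and $\delta_n\to0^+$ such that
\[
\Big|v_n(y)-\log\frac{\delta_n^2}{(\delta_n^2+|y-\xi_n|^2)^2}\Big|\le C\quad\text{in }\overline B_{\rho'}.
\]
\end{enumerate}
\end{prop}

We now turn to the auxiliary problem \eqref{aux}. We shall meet it in the integral form
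\begin{equation}\label{auxint}
w\le0,\qquad\psi:=1-e^w\in L^1(\R^2),\qquad\nabla w=-\tfrac12\nabla\Gamma*(\mu-\kappa\psi).
\end{equation}
The force acting on the first component will be the continuous vector field
\begin{equation}\label{force}
F(y)=-\frac y2-\nabla\Gamma*\psi(y),\qquad\operatorname{div}F=-e^w .
\end{equation}
The next result says that on average this force points inwards. Its proof uses the level set method of Talenti \cite{Tal}.

\begin{prop}\label{virial}
Let $\mu\neq0$ be either a finite sum of positive Dirac masses, or a positive real analytic density bounded by $Ce^{-c|y|^2}$. If $w\in W^{1,1}_{loc}(\R^2)$ satisfies \eqref{auxint}, then
\[
\int_{\R^2}y\cdot F\,d\mu\le0 .
\]
If equality holds, then $\mu$ is a multiple of $\delta_0$ and $w$ is radial.
\end{prop}

\begin{proof}
The function $w$ solves \eqref{aux}. It is real analytic away from the atoms of $\mu$, and tends to $-\infty$ at each atom. Its gradient is bounded outside a disc, so $\psi\in L^1$ implies $w\to0$ at infinity. Comparison with $e^{-c|y|}$ then shows that $w$, and hence $\nabla w$, decays exponentially. Set $M=\int\psi$. Testing \eqref{aux} with $1$ and $|y|^2$ we get
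\begin{equation}\label{mom}
\mu(\R^2)=\kappa M,\qquad4\int w=\frac12\int|y|^2d\mu-\frac\kappa2\int|y|^2\psi .
\end{equation}

{\em Step 1: we show that}
\begin{equation}\label{ident}
\int y\cdot F\,d\mu=4M+\frac{\kappa M^2}{4\pi}-\frac\kappa2\int|y|^2\psi .
\end{equation}
Put $[\mu_1,\mu_2]=\int y\cdot(\nabla\Gamma*\mu_2)\,d\mu_1$. Since $\nabla\Gamma$ is odd and $y\cdot\nabla\Gamma(y)=-1/2\pi$,
\[
[\mu,\psi]+[\psi,\mu]=-\frac{\kappa M^2}{2\pi},\qquad[\psi,\psi]=-\frac{M^2}{4\pi}.
\]
Moreover $\psi\nabla w=\nabla(w+\psi)$, so by \eqref{auxint}
\[
-2\int w-2M=\int\psi\,y\cdot\nabla w=-\frac12[\psi,\mu]+\frac\kappa2[\psi,\psi].
\]
These relations give $-[\mu,\psi]=4\int w+4M+\kappa M^2/4\pi$. Since $\int y\cdot F\,d\mu=-\frac12\int|y|^2d\mu-[\mu,\psi]$, identity \eqref{ident} follows from \eqref{mom}.

{\em Step 2: we show that the right-hand side of \eqref{ident} is non-positive.}
For $t<0$ the set $\Omega_t=\{w<t\}$ is bounded; let $a(t)$ be its area. Let $\psi^*$ be the decreasing rearrangement of $\psi$ on $(0,\infty)$, and set $\Phi(s)=\int_s^\infty\psi^*$. For every regular value $t$,
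\begin{equation}\label{flux}
\int_{\partial\Omega_t}|\nabla w|=\frac12\mu(\Omega_t)-\frac\kappa2\int_{\Omega_t}\psi\le\frac\kappa2\,\Phi(a(t)).
\end{equation}
The isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi a(t)\le\frac\kappa2\,\Phi(a(t))\int_{\partial\Omega_t}\frac1{|\nabla w|}.
\]
We multiply by $e^t$ and integrate over $t<0$. On the left we obtain $4\pi M$. By analyticity the level sets of $w$ are null. Hence the map $y\mapsto a(w(y))$ is measure preserving from $\R^2$ to $(0,\infty)$, and $\psi=\psi^*(a(w))$. By the coarea formula,
\[
4\pi M\le\frac\kappa2\int_0^\infty(1-\psi^*)\Phi\,ds=\frac\kappa2\Big(\int_0^\infty s\,\psi^*\,ds-\frac{M^2}2\Big)\le\frac\kappa2\Big(\pi\int|y|^2\psi-\frac{M^2}2\Big).
\]
The last step holds because, among the sets of given area, the disc centered at $0$ minimizes $\int|y|^2$. This proves the claim.

Suppose that equality holds. Then almost all superlevel sets of $\psi$ are discs centered at $0$, up to null sets, so $w$ is radial. If $\mu$ is a positive density, \eqref{flux} is strict because $\Omega_t$ is bounded, and equality is impossible. So $\mu$ is atomic. Its atoms form a finite set invariant under rotations, which must be $\{0\}$.
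\end{proof}

To a probability measure $\nu$ on $T$ we associate the potential $f_\nu=-4\pi G*\nu$. It is upper semicontinuous, and $\Delta f_\nu=-4\pi$ outside the support of $\nu$. Our hypothesis on the distribution of the vortices is the following.
\begin{enumerate}
\item[(H)] The function $f_\nu$ attains its maximum at a single point $q$. This point is not in the support of $\nu$, and $D^2f_\nu(q)=-2\pi\,\mathrm{Id}$.
\end{enumerate}

\begin{thm}\label{main}
Let $\nu$ satisfy {\rm(H)}, let $K\subset T\setminus\{q\}$ be compact, and fix $\theta\in(0,\pi/2)$ and an integer $k\ge1$. There exist $N_0$ and a weakly open neighborhood $\mathcal V$ of $\nu$ in the space of probability measures such that \eqref{ew} has no solution whenever
\[
\lambda=8\pi k,\qquad N\ge N_0,\qquad p_1,\dots,p_N\in K,\qquad\frac1N\sum_{j=1}^N\delta_{p_j}\in\mathcal V .
\]
\end{thm}

The following lemma shows that the theorem applies on every torus.

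\begin{lemma}\label{examples}
Every flat torus carries a measure satisfying {\rm(H)}. On the square torus, $\nu=\delta_0$ satisfies {\rm(H)}.
\end{lemma}

\begin{proof}
Write $T=\R^2/\Lambda$ and set $f(x)=\max_{\omega\in\Lambda}(-\pi|x-\omega|^2)$. Locally $f$ is the maximum of finitely many functions with Laplacian $-4\pi$. Hence $\nu=1+\Delta f/4\pi$ is a probability measure on $T$, and it vanishes near $0$. Since $f_\nu-f$ is constant, (H) holds with $q=0$.

On $\R^2/\Z^2$ we have $G(x)=\int_0^\infty(\vartheta_t(x_1)\vartheta_t(x_2)-1)\,dt$, where $\vartheta_t>0$ is the heat kernel of $\R/\Z$. By Jacobi's product formula, $\vartheta_t$ is minimal only at $1/2$. So $G$ is minimal only at $q=(1/2,1/2)$. The Hessian of $-4\pi G$ at $q$ has trace $-4\pi$ and is invariant under the rotation of angle $\pi/2$. Therefore it equals $-2\pi\,\mathrm{Id}$.
\end{proof}

\section{Setting of the problem}

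Suppose that Theorem \ref{main} is false. Then there are solutions with $\lambda=8\pi k$, with $N_n\to\infty$ vortex points in $K$, and with empirical measures $\nu_n\rightharpoonup\nu$. Set $f_n=f_{\nu_n}$, and let $q_n$ be a maximum point of $f_n$. By \eqref{lambda}, the number $\ell_n=g\varphi_0$ satisfies $\ell_n^2=4\pi N_n-\lambda\sin^2\theta$.

We use the variable $y=\ell_n(x-q_n)$ on the dilated torus $T_n=\ell_nT$, and the unknowns $u+\log(4/\varphi_0^2)$ and $w-\log\varphi_0^2$. In this way we obtain solutions $(u_n,w_n)$ on $T_n$ of
\begin{equation}\label{s}
-\Delta u=e^u+e^w-4\pi\sum_j\delta_{p_j},\qquad\Delta w=\frac12e^u+\frac\kappa2(e^w-1),
\end{equation}
where the $p_j$ now denote the rescaled vortex points. Evaluating the second equation at a maximum point shows that $w_n\le0$. Thus $\psi_n=1-e^{w_n}$ takes values in $[0,1]$, and
\begin{equation}\label{masses}
\int_{T_n}e^{u_n}=8\pi k,\qquad\int_{T_n}\psi_n=\frac{8\pi k}\kappa .
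\end{equation}
Define
\[
G_n(y)=G(y/\ell_n),\qquad H_n(y)=N_n\big(f_n(q_n+y/\ell_n)-f_n(q_n)\big).
\]
Then $|\nabla G_n(y)|\le C/|y|$ on $T_n$, and $\nabla G_n-\nabla\Gamma\to0$ locally uniformly in $\R^2$. Green's formula gives
\begin{equation}\label{rep}
u_n=\text{const}+H_n+G_n*(e^{u_n}-\psi_n),\qquad w_n=\text{const}-\tfrac12G_n*(e^{u_n}-\kappa\psi_n).
\end{equation}

\begin{lemma}\label{pot}
For large $n$ we have $H_n(y)\le-c|y|^2$ on $T_n$, and any given disc $B_R$ contains no vortex point. Moreover $H_n\to-|y|^2/4$ in $C^1_{loc}(\R^2)$.
\end{lemma}

\begin{proof}
Let $D$ be an open disc centered at $q$, with $\overline D\cap K=\emptyset$ and $D^2f_\nu\le-\pi\,\mathrm{Id}$ on $\overline D$. Then $f_n\to f_\nu$ in $C^2(\overline D)$. For each $A>0$,
\[
f_n\le-4\pi\min\{G,A\}*\nu_n\longrightarrow-4\pi\min\{G,A\}*\nu\quad\text{uniformly on }T.
\]
The limits are continuous and decrease to $f_\nu$ as $A\to\infty$. By compactness,
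\[
\limsup_n\,\sup_{T\setminus D}f_n\le\max_{T\setminus D}f_\nu<f_\nu(q).
\]
It follows that $q_n\to q$ and that $f_n(x)\le f_n(q_n)-c|x-q_n|^2$ on $T$. The assertions now follow from (H) and from $N_n/\ell_n^2\to1/4\pi$.
\end{proof}

We isolate the short range part of the potential of $e^{u_n}$, namely
\[
P_n(y)=\frac1{2\pi}\int_{B_1(y)}\log\frac1{|y-y'|}\,e^{u_n(y')}\,dy'\ge0 .
\]

\begin{lemma}\label{level}
There are numbers $0<\tau_n\le C$ such that, for large $n$,
\begin{equation}\label{bounds}
e^{u_n}\le C\tau_ne^{-c|y|^2}e^{P_n}\ \text{ on }T_n,\qquad e^{u_n}\ge c_R\tau_n\ \text{ on }B_R .
\end{equation}
Furthermore, if $\int_{B_2(y)}e^{u_n}\le\pi$, then $P_n(y)\le C$.
\end{lemma}

\begin{proof}
The functions $G_n(y)-\frac1{2\pi}\log^+\frac1{|y|}$ are uniformly Lipschitz on $T_n$. So are the functions $G_n*\psi_n$, because $\psi_n$ is bounded in $L^1\cap L^\infty$. By \eqref{rep} we can therefore write
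\[
u_n=\log\tau_n+H_n+\Theta_n+P_n,\qquad\Theta_n(0)=0,\quad|\nabla\Theta_n|\le C .
\]
Lemma \ref{pot} gives \eqref{bounds}. The lower bound and \eqref{masses} give $\tau_n\le C$.

Suppose that $m=\int_{B_2(y)}e^{u_n}\le\pi$. By Jensen's inequality, for $y'\in B_1(y)$,
\[
e^{2P_n(y')}\le\frac1m\int_{B_2(y)}\frac3{|y'-y''|}\,e^{u_n(y'')}\,dy''.
\]
Hence $e^{u_n}\le Ce^{P_n}$ is bounded in $L^2(B_1(y))$, and so $P_n(y)\le C$.
\end{proof}

\section{The quantization of the mass}

\subsection{Estimate on a small rectangle}
System \eqref{s} is the form taken by the self-duality equations in the unitary gauge, which degenerates where the Higgs field is small. To prove the next estimate we leave that gauge. We use the fact that the underlying equations are non-Abelian vortex equations, of the type studied by Bradlow \cite{Br}.

\begin{prop}\label{quant}
There are $r_0\in(0,1/2)$ and $C$, depending only on $\kappa$, with the following property. Let $Q$ be a closed rectangle with sides of length at most $r_0$. Let $(u,w)$ solve \eqref{s} near $Q$, with $w\le0$ and with arbitrary vortex points. Then
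\[
\dist\Big(\int_Qe^u,\ 8\pi\Z\Big)\le CL^2,\qquad\text{where}\quad L=\int_{\partial Q}e^{u/2}\,ds .
\]
\end{prop}

\begin{proof}
We may assume that $L<1/4$, since otherwise the claim is trivial. Take coordinates $z=y_1+iy_2$ in which the sides of $Q$ are parallel to the axes.

{\em Step 1: a connection with bounded curvature.}
Near $Q$ write $e^u=|p(z)|^2e^v$, where $p$ is a polynomial and $v$ is smooth, so that $-\Delta v=e^u+e^w$. On the trivial Hermitian bundle with fiber $\C^2$, consider the unitary connection
\[
\nabla_z=\partial_z+U,\qquad\nabla_{\bar z}=\partial_{\bar z}-U^*,\qquad
U=\begin{pmatrix}w_z/2&0\\ \gamma&(v+w)_z/2\end{pmatrix},\qquad\gamma=\frac{p\,e^{v/2}}{\sqrt8}.
\]
Let $\sigma$ be the first vector of the standard basis, and set $\phi=e^{w/2}\sigma$. Then
\begin{equation}\label{holo}
|\phi|\le1,\qquad\nabla_{\bar z}\phi=0,\qquad\nabla\sigma=\omega\,\sigma+\eta .
\end{equation}
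Here $\omega=\frac12(w_z\,dz-w_{\bar z}\,d\bar z)$ is purely imaginary. The form $\eta$ takes values orthogonal to $\sigma$, and has norm $|\gamma|=e^{u/2}/\sqrt8$ on unit vectors.

We compute $[\nabla_z,\nabla_{\bar z}]=-\partial_zU^*-\partial_{\bar z}U-[U,U^*]$. Its off-diagonal entries vanish because $\gamma_{\bar z}=\gamma v_{\bar z}/2$. By \eqref{s}, its diagonal entries are
\begin{gather*}
-\tfrac14\Delta w+|\gamma|^2=\tfrac\kappa8(1-e^w),\\
\chi:=-\tfrac14\Delta(v+w)-|\gamma|^2=\tfrac14e^w+\tfrac\kappa8(1-e^w).
\end{gather*}
Therefore the curvature is
\begin{equation}\label{curv}
\mathcal K:=[\nabla_1,\nabla_2]=-2i[\nabla_z,\nabla_{\bar z}]=-2i\chi\,\mathrm{Id}+\tfrac i2\,\phi\phi^*,
\end{equation}
and $|\mathcal K|\le C$. Since $d\omega=\frac i2\Delta w\,dy_1\wedge dy_2$ and $\sigma^*\mathcal K\sigma=\frac{i\kappa}4(e^w-1)$, Stokes' formula yields
\begin{equation}\label{stokes}
\int_{\partial Q}\omega=\frac i4\int_Qe^u+\int_Q\sigma^*\mathcal K\sigma .
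\end{equation}

{\em Step 2: in an axial gauge the connection is almost diagonal.}
Choose a unitary frame at the lower left corner of $Q$ whose first vector is $\sigma$. Transport it parallelly along the bottom side, and then along the vertical lines. From now on, components refer to this frame. We have $\nabla=d+\mathcal A\,dy_1$, where $\mathcal A$ is skew-Hermitian, $\mathcal A=0$ on the bottom side, and $\partial_2\mathcal A=-\mathcal K$.

Let $\beta=\max_Q|\phi_2|$. By \eqref{curv} we have $|\mathcal K_{21}|\le\beta$, and so
\[
|\mathcal A|\le Cr_0,\qquad|\mathcal A_{12}|=|\mathcal A_{21}|\le r_0\beta .
\]
The last equation in \eqref{holo} gives
\[
d\sigma_2=(\omega-\mathcal A_{22}\,dy_1)\sigma_2+\eta_2-\mathcal A_{21}\sigma_1\,dy_1 .
\]
The coefficient of $\sigma_2$ is purely imaginary, and $\sigma_2=0$ at the corner. Integrating along the boundary, we find
\[
|\phi_2|\le|\sigma_2|\le L+r_0^2\beta\quad\text{on }\partial Q .
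\]
Next, $\nabla_{\bar z}\phi=0$ reads $\partial_{\bar z}\phi=-\frac12\mathcal A\phi$, whence $|\partial_{\bar z}\phi_2|\le Cr_0\beta$. We subtract from $\phi_2$ the Cauchy transform of $\partial_{\bar z}\phi_2$ over $Q$, which is $O(r_0^2\beta)$, and apply the maximum modulus principle. This gives $\beta\le L+Cr_0^2\beta$. If $r_0$ is small, we conclude that
\begin{equation}\label{small}
\beta\le2L,\qquad|\sigma_2|\le2L<\tfrac12\ \text{ on }\partial Q .
\end{equation}

{\em Step 3: conclusion.}
By \eqref{small}, $|\sigma_1|\ge1/2$ on $\partial Q$. There the first component of $\nabla\sigma=\omega\sigma+\eta$ can be written as
\[
\omega=\frac{d\sigma_1}{\sigma_1}+\mathcal A_{11}\,dy_1+\frac{\mathcal A_{12}\sigma_2\,dy_1-\eta_1}{\sigma_1}.
\]
Since $\eta$ is orthogonal to $\sigma$, we have $|\eta_1|=|\eta||\sigma_2|$. So the last term has integral $O(L^2)$ over $\partial Q$. If $j$ is the winding number of $\sigma_1$, we obtain
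\[
\int_{\partial Q}\omega=2\pi ij+\int_Q\mathcal K_{11}+O(L^2).
\]
Finally, by \eqref{curv} and \eqref{small}, $\sigma^*\mathcal K\sigma-\mathcal K_{11}=\frac i2|\phi_2|^2=O(L^2)$. Comparing with \eqref{stokes}, we get $\int_Qe^u=8\pi j+O(L^2)$.
\end{proof}

\subsection{The limit problem}
We go back to the sequence $(u_n,w_n)$ of Section 3.

\begin{lemma}\label{limit}
Along a subsequence, $e^{u_n}$ converges vaguely in $\R^2$ to a finite measure $\mu$, and $w_n$ converges in $L^1_{loc}(\R^2)$ to a solution $w$ of \eqref{auxint}. One of the following alternatives holds:
\begin{enumerate}
\item[(I)] $u_n\to u$ in $C^1_{loc}(\R^2)$ and $\mu=e^u$. In this case we set $S=\emptyset$.
\item[(II)] $\tau_n\to0$, the measure $\mu$ is supported on a finite and possibly empty set $S$, and $u_n\to-\infty$ locally uniformly in $\R^2\setminus S$.
\end{enumerate}
In both cases, given $r,R>0$, for all large $n$ we have
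\begin{equation}\label{gauss}
e^{u_n(y)}\le C_r\tau_ne^{-c|y|^2}\qquad\text{if }|y|\le R\text{ and }\dist(y,S)\ge r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{masses} and \eqref{rep}, $\nabla w_n$ is bounded in $L^p_{loc}$ for $p<2$. By \eqref{masses} again, $-\log2\le w_n\le0$ on at least half of any large disc. So $w_n$ is bounded in $W^{1,p}_{loc}$, and we may assume that $w_n\to w$ in $L^1_{loc}$ and almost everywhere. Then $\psi_n\to\psi$ in $L^p_{loc}$ for all $p<\infty$.

In the convolutions with $\nabla G_n$ evaluated on a fixed compact set, the region $|y'|>R'$ contributes $O(1/R')$. We can therefore pass to the limit in the gradient of \eqref{rep}, and we obtain \eqref{auxint}. We also obtain
\begin{equation}\label{convF}
\nabla H_n-\nabla G_n*\psi_n\to F\quad\text{locally uniformly in }\R^2,
\end{equation}
with $F$ as in \eqref{force}.

On a disc $B_\rho$, let $\zeta_n$ solve $-\Delta\zeta_n=e^{w_n}$ with zero boundary values. Then $\zeta_n$ is bounded in $C^1$, and Proposition \ref{known} applies to $v_n=u_n-\zeta_n$ with $V_n=e^{\zeta_n}$ and $\alpha=0$. A diagonal argument gives the two alternatives. In case (II), $\tau_n\to0$ by the lower bound in \eqref{bounds}.

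Choose $R_0>3$ such that $S\subset B_{R_0-3}$ and $\mu(\R^2\setminus B_{R_0-3})<\pi$. By Lemma \ref{level}, $P_n\le C$ in $\{R_0\le|y|\le R\}$ for large $n$. Since $e^{u_n}$ is locally bounded outside $S$, we also have $P_n\le C_r$ at the points of $B_{R_0}$ at distance at least $r$ from $S$. Now \eqref{gauss} follows from \eqref{bounds}.
\end{proof}

\subsection{Reduction to a bounded region}
We keep the radius $R_0$ of the previous proof, and set
\[
m_n(R)=\int_{B_R}e^{u_n}.
\]
The next proposition is the only place where we use that $\lambda$ is exactly a multiple of $8\pi$.

\begin{prop}\label{reduction}
For every $R\ge R_0$ and all large $n$,
\begin{equation}\label{red}
\dist\big(m_n(R),\,8\pi\Z\big)\le C\tau_ne^{-cR^2}.
\end{equation}
In particular $\mu(\R^2)\in8\pi\Z$.
\end{prop}

\begin{proof}
Every flat torus has a rectangular fundamental domain. We cut that of $T_n$ into congruent rectangles with sides of length in $[r_0/2,r_0]$, and call $\mathcal G\subset T_n$ the union of their boundaries. For $t\in T_n$ and $y\in\mathcal G+t$,
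\[
P_n(y)\le\frac1{2\pi}\int_{T_n}\log^+\frac1{\dist(y'-t,\mathcal G)}\;e^{u_n(y')}\,dy' .
\]
The right-hand side does not depend on $y$. By Fubini's theorem and \eqref{masses}, its mean value over $t\in T_n$ is bounded. So we can translate the grid in such a way that $P_n\le C$ on it.

By \eqref{bounds} and Proposition \ref{quant}, each cell $Q$ of the translated grid satisfies
\[
\dist\Big(\int_Qe^{u_n},\,8\pi\Z\Big)\le C\tau_n\,e^{-c\,\dist(0,Q)^2}.
\]
We add these inequalities over the cells that do not meet $B_R$, and recall that the total mass is $8\pi k$. We find that \eqref{red} holds with $B_R$ replaced by the union of the remaining cells. This union lies between $B_R$ and $B_{R+1}$, so \eqref{red} follows from \eqref{gauss}. The last assertion is obtained by letting $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{The mass defect and proof of Theorem \ref{teo}}

We shall contradict \eqref{red} by means of a Pohozaev identity. For $R\ge R_0$ define on $\overline B_R$ the vector field
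\[
F_n=\nabla u_n-\nabla\Gamma*(e^{u_n}\mathbf 1_{B_R}),\qquad\operatorname{div}F_n=-e^{w_n}.
\]
Let $y_n$ be any point. We integrate $\operatorname{div}(e^{u_n}(y-y_n))$ over $B_R$ and symmetrize the double integral as in the proof of \eqref{ident}. This gives
\begin{equation}\label{poho}
\frac{m_n(R)}{4\pi}\big(m_n(R)-8\pi\big)=\int_{B_R}e^{u_n}(y-y_n)\cdot F_n-\int_{\partial B_R}e^{u_n}(y-y_n)\cdot\frac yR\,ds .
\end{equation}
In case (II), $e^{u_n}\to0$ uniformly on compact subsets of $\R^2\setminus B_R$. Hence, by \eqref{rep} and \eqref{convF},
\begin{equation}\label{FnF}
F_n\to F\quad\text{uniformly in }\overline B_R .
\end{equation}

We first show that the only possible behavior is partial blow-up with a single bubble at the origin.

\begin{prop}\label{one}
Alternative {\rm(II)} holds, $\mu=8\pi\delta_0$, and $w$ is radial.
\end{prop}

\begin{proof}
Let $m=\mu(\R^2)$. If $m=0$, we are in case (II) with $S=\emptyset$, and $m_n(R)\to0$. By \eqref{bounds}, $m_n(R)\ge m_n(1)\ge c\tau_n$. This contradicts \eqref{red} for large $R$. Hence $m\ge8\pi$, by Proposition \ref{reduction}.

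We claim that
\begin{equation}\label{poholim}
\frac m{4\pi}(m-8\pi)=\int y\cdot F\,d\mu .
\end{equation}
In case (II) this is the limit of \eqref{poho} with $y_n=0$. In case (I), the pair $(u,w)$ solves \eqref{s} in $\R^2$ without vortices, so it is real analytic. Moreover $e^u\le Ce^{-c|y|^2}$ by \eqref{gauss}, and $\nabla u=F+\nabla\Gamma*e^u$ by \eqref{rep} and \eqref{convF}. So \eqref{poholim} follows by integrating $\operatorname{div}(e^uy)$ over $\R^2$.

The left-hand side of \eqref{poholim} is non-negative, while the right-hand side is non-positive by Proposition \ref{virial}. Thus $m=8\pi$ and we are in the equality case of that proposition.
\end{proof}

Since $w$ is radial, \eqref{force} gives
\begin{equation}\label{radial}
F(y)=-\frac y{2\pi|y|^2}\int_{B_{|y|}}e^w,\qquad\text{so that}\quad y\cdot F(y)<0\ \text{ for }y\ne0 .
\end{equation}
It is this sign, produced by the regular component, that determines the mass of the bubble at order $\tau_n$.

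\begin{prop}\label{defect}
There exists $c_0>0$ such that, for every sufficiently large $R$,
\[
\limsup_{n\to\infty}\frac{m_n(R)-8\pi}{\tau_n}\le-c_0 .
\]
\end{prop}

\begin{proof}
By \eqref{bounds} and \eqref{gauss}, $u_n=\log\tau_n+O(1)$ on $\partial B_2$. Proposition \ref{known}(b), applied as in the proof of Lemma \ref{limit}, provides $\xi_n\to0$ and $\delta=\delta_n\to0$ such that
\begin{equation}\label{li}
u_n=\log\frac{\delta^2}{(\delta^2+|z|^2)^2}+O(1)\ \text{ in }\overline B_2,\qquad c\tau_n\le\delta^2\le C\tau_n .
\end{equation}
Here and below $z=y-\xi_n$ is regarded as a complex variable, and functions are written in terms of $z$.

{\em Step 1: the Higgs field vanishes quadratically at the bubble.}
By \eqref{s}, $\Delta(u_n+2w_n)=(\kappa-1)e^{w_n}-\kappa\ge-\kappa$ in $B_2$. On $\partial B_2$ we have $u_n+2w_n\le\log\delta^2+C$. By the maximum principle the same bound holds in $B_2$, with a different constant. Using \eqref{li} we obtain
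\begin{equation}\label{higgs}
e^{w_n}\le C(\delta^2+|z|^2)\quad\text{in }B_2 .
\end{equation}
In the limit, $e^w\le C|y|^2$. Hence $F(y)=O(|y|^3)$ near $0$, by \eqref{radial}.

{\em Step 2: expansion of the force.}
Let $h_n=\frac12(F_n^1-iF_n^2)$. Since $F_n$ is a gradient, $\partial_{\bar z}h_n=-e^{w_n}/4$. We show that
\begin{equation}\label{expan}
h_n(z)=a_n+b_nz+O(\delta^2+|z|^2)\ \text{ for }|z|\le\tfrac12,\qquad\text{with }b_n\to0 .
\end{equation}
By \eqref{FnF}, $h_n$ is bounded in $\{|z|\le1\}$. There it is the sum of a bounded holomorphic function and of
\[
-\frac1{4\pi}\int_{|\zeta|<1}\frac{e^{w_n(\zeta)}}{z-\zeta}\,d\zeta_1d\zeta_2 .
\]
By \eqref{higgs}, the region $|\zeta|<\delta$ contributes $O(\delta^3)$ to this integral. In the region $|\zeta|\ge\delta$ we use $e^{w_n}\le C|\zeta|^2$ and the identity
\[
\frac1{z-\zeta}=-\frac1\zeta-\frac z{\zeta^2}+\frac{z^2}{\zeta^2(z-\zeta)}.
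\]
This proves the expansion. Now evaluate it at $z=\pm s$, for small $s>0$, and use \eqref{FnF} and $F=O(|y|^3)$. We get $\limsup_n|b_n|\le Cs$. Since $s$ is arbitrary, $b_n\to0$.

{\em Step 3: we show that, uniformly in $r\in(0,1/2]$,}
\begin{equation}\label{quad}
\int_{|z|<r}z^2e^{u_n}=O(\delta^2).
\end{equation}
By \eqref{FnF} and \eqref{masses}, the function $u_n-\Gamma*(e^{u_n}\mathbf 1_{\{|z|<1\}})$ has bounded gradient in $\{|z|\le1/2\}$. For $\delta\le|z|\le1/2$, estimate \eqref{li} gives
\[
\int_{|\zeta|<1}\Big|\log\frac{|z-\zeta|}{|z|}\Big|\,e^{u_n(\zeta)}\,d\zeta_1d\zeta_2\le C\frac\delta{|z|}.
\]
Indeed, the region $|\zeta|\le|z|/2$ contributes $O(\delta/|z|)$, and its complement contributes $O(\delta^2/|z|^2)$. It follows that $u_n(z)-u_n(|z|)=O(|z|+\delta/|z|)$, and therefore
\[
\big|e^{u_n(z)}-e^{u_n(|z|)}\big|\le C\frac{\delta^2}{|z|^4}\Big(|z|+\frac\delta{|z|}\Big).
\]
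The function $z^2$ has mean zero on circles centered at $0$, and the disc $\{|z|<\delta\}$ contributes $O(\delta^2)$ to \eqref{quad}. So the modulus of the integral in \eqref{quad} is at most
\[
C\delta^2+C\delta^2\int_\delta^1\Big(s+\frac\delta s\Big)\frac{ds}s\le C\delta^2 .
\]

{\em Step 4: conclusion.}
Fix $r\in(0,1/2]$. In \eqref{poho} we take $y_n=\xi_n+z_n$, the barycenter of $e^{u_n}$ on $\{|z|<r\}$. By \eqref{li}, $|z_n|\le C\delta$. We have $(y-y_n)\cdot F_n=2\operatorname{Re}\big((z-z_n)h_n\big)$, and the constant $a_n$ in \eqref{expan} does not contribute to the integral over $\{|z|<r\}$. Thus, by \eqref{li}, \eqref{expan} and \eqref{quad},
\begin{align*}
\int_{|z|<r}e^{u_n}(y-y_n)\cdot F_n
&\le2|b_n|\,\Big|\int_{|z|<r}(z^2-z_n^2)e^{u_n}\Big|+C\int_{|z|<r}(\delta^2+|z|^2)^{3/2}e^{u_n}\\
&\le Cr\tau_n+o(\tau_n).
\end{align*}
In the rest of $B_R$ we have $e^{u_n}\le C_r\tau_n$ by \eqref{gauss}, and $(y-y_n)\cdot F_n\to y\cdot F$ uniformly. By \eqref{radial} and the lower bound in \eqref{bounds},
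\[
\int_{B_R\cap\{|z|\ge r\}}e^{u_n}(y-y_n)\cdot F_n\le\int_{B_2\setminus B_1}e^{u_n}\,y\cdot F+o(\tau_n)\le-c_1\tau_n+o(\tau_n),
\]
where $c_1>0$ does not depend on $r$ or $R$. The boundary term in \eqref{poho} is $O(R^2e^{-cR^2}\tau_n)$, by \eqref{gauss}. Since $m_n(R)\to8\pi$, we arrive at
\[
2\limsup_{n\to\infty}\frac{m_n(R)-8\pi}{\tau_n}\le-c_1+Cr+CR^2e^{-cR^2}.
\]
It remains to take $r$ small and $R$ large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{one}, $m_n(R)\to8\pi$. So \eqref{red} says that $|m_n(R)-8\pi|\le C\tau_ne^{-cR^2}$ for large $n$. For large $R$ this contradicts Proposition \ref{defect}. Hence the sequence of Section 3 does not exist. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{teo} completed.}
Take $\nu$ from Lemma \ref{examples}, and a compact set $K\subset T\setminus\{q\}$ whose interior contains the support of $\nu$. Let $N_0$ and $\mathcal V$ be given by Theorem \ref{main}. Define $\mathcal U_N$ as the set of configurations in the interior of $K$ whose empirical measure belongs to $\mathcal V$. This set is open. It is non-empty for all large $N$, as one sees by approximating $\nu$ with a finitely supported measure and rounding the weights to multiples of $1/N$. We enlarge $N_0$ accordingly, and so that $N_0>2k$.

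On the square torus we take $\nu=\delta_0$. If $r_*$ is small, then $B_{r_*}\subset K$ and every probability measure concentrated on $B_{r_*}$ belongs to $\mathcal V$. The last assertion follows by translation invariance. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor}.}
The maximum principle gives $e^{w_n}\le\varphi_0^2$. We can therefore apply Proposition \ref{known}(a) locally, as in Lemma \ref{limit}, with $\alpha$ equal to the multiplicity of the vortex at the center of the disc.

Suppose that the regular part of $u_n$ is bounded on $T$. Then $\Delta w_n$ is bounded, and $g^2\int_Te^{w_n}\to4\pi(N-2k)>0$. So $w_n$ is bounded as well. A subsequence converges to a solution with $\lambda=8\pi k$, contrary to Theorem \ref{teo}.

Hence, along a subsequence, $4g^2e^{u_n}$ concentrates on a finite set and tends to $0$ locally uniformly elsewhere. We rescale to the form \eqref{s} and apply Proposition \ref{quant} on a small square centered at each concentration point. It shows that each weight is a multiple of $8\pi$, and the weights add up to $8\pi k$.

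Finally, $\Delta w_n$ is bounded in $L^1$, $w_n$ is bounded above, and $\int_Te^{w_n}\ge c$. So $w_n$ is bounded in $W^{1,p}(T)$ for $p<2$, and we can pass to the limit in the second equation of \eqref{ew}. \qed

\end{document}
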